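# Stationary solutions of the complex Ginzburg-Landau equation with periodic boundary conditions far from the instability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the cubic complex Ginzburg-Landau equation with diffraction and without diffusion on a ring of length $L$, with nonlinear-loss coefficient $R$. Its single-humped stationary solution was previously found in an asymptotic form near the threshold $L_{\rm cr}=\pi\sqrt R$. We prove that, for $R\le\sqrt2$, such a solution exists for every $L>L_{\rm cr}$, on a connected branch joining the uniform state to the chirped soliton. For long rings the exact border is found: single-humped solutions exist at all large $L$ if $R<3$, and at no large $L$ if $R>3$. In the latter case, the branch contains solutions with humps of unequal heights. The first result extends to the equation with diffusion. All proofs are analytical.

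## 1. INTRODUCTION

The complex Ginzburg-Landau equation (CGLE) is a standard model of pattern formation in oscillatory media [1]. For a laser cavity, where light diffracts but does not diffuse, it takes the form

$$iu_t+\tfrac12u_{xx}+(1+iR)|u|^2u=iu,\qquad u(x+L,t)=u(x,t), \tag{1}$$

with $R>0$. The continuous-wave (CW) solution $R^{-1/2}e^{it/R}$ loses stability when $L$ exceeds

$$L_{\rm cr}=\pi\sqrt R. \tag{2}$$

Scheuer and Malomed [2] found the stationary single-humped state that appears at this point, as an expansion in the small overcriticality. Their simulations also revealed states with several humps of different heights. For the CGLE with diffusion, the same bifurcation was treated perturbatively by Newton and Sirovich [3], and existence near the threshold was proved by Takáč [4] and by Lan, Garnier and Cvitanović [5]. Brusch *et al.* [6] continued these *modulated amplitude waves* numerically. They observed that, for large dispersion coefficients, the waves turn into arrays of pulses as the period grows.

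The other existence proofs known to us also need a small parameter. It may be the distance from an integrable limit [7, 8], the exponent of the nonlinearity [9], or the amplitude [10]. On the infinite line there is the exact chirped soliton [11, 12].

Our objective is to construct the single-humped solution without a small parameter. The stationary equation has no variational structure, and no maximum principle prevents new humps from appearing along a branch. Indeed, we will see that they do appear. The proofs rest on a monotonicity formula, which bounds all single-humped solutions, and on two estimates which forbid the birth of a new hump when $R\le\sqrt2$.

Section 2 states the results and derives the bounds. The global branch is constructed in section 3, and long rings are considered in section 4. Section 5 deals with multi-humped solutions, and section 6 concludes the paper.

## 2. REGIONS OF EXISTENCE AND BASIC PROPERTIES OF STATIONARY STATES

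Stationary solutions have the form $u=R^{-1/2}e^{i\omega t}U(y)$, with $y=\sqrt2\,x$ and real $\omega$. Setting $\beta=1/R$ and $\rho=|U|^2$, we obtain

$$U''=(\omega+i)U-(\beta+i)\rho\,U. \tag{3}$$

The half-period in $y$ is $T=L/\sqrt2$, so that $T_{\rm cr}=\pi/\sqrt{2\beta}$. The CW state has $\rho=1$, $\omega=\beta$. We call a periodic solution *single-humped* if $U$ is even, has no zeros, and $\rho$ has exactly one local maximum and one local minimum per period.

Define $\mu>0$ and $\omega_s$ by

$$\mu^2+3\beta\mu=2,\qquad \omega_s=\frac{1-\mu^2}{2\mu}. \tag{4}$$

Then $\omega_s>0$ for $R<3$, and $\omega_s<0$ for $R>3$. At $\omega=\omega_s$, Eq. (3) has the soliton solution [11, 12]

$$U_s(y)=\sqrt{3/2}\,\left[\operatorname{sech}\left(y/\sqrt{2\mu}\right)\right]^{1+i\mu}. \tag{5}$$

The following statements divide the $(R,L)$ plane into regions.

**Theorem 1.** *If $0<R\le\sqrt2$, a single-humped solution exists for every $L>L_{\rm cr}$. These solutions can be chosen on one connected branch, which starts from the CW state at $L=L_{\rm cr}$.*

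**Theorem 2.**

*(a) If $R<3$, a single-humped solution exists for every sufficiently large $L$.*

*(b) If $R>3$, none exists for sufficiently large $L$.*

*(c) Fix $R$ and take any sequence of single-humped solutions with $L\to\infty$. After centering at the maximum and a constant phase shift, $U-U_s\to0$ uniformly on $|y|\le T$. Moreover,*

$$\ln\min\rho=-L/\sqrt\mu+O(1),\qquad |\omega-\omega_s|+\left|\max\rho-\tfrac32\right|=O\!\left(e^{-L/\sqrt\mu}\right). \tag{6}$$

**Theorem 3.** *If $R>3$, the connected branch which starts from the CW state at $L=L_{\rm cr}$ contains even solutions without zeros that have one hump above the CW level and at least one hump below it.*

The range of Theorem 1 includes the values $R=0.7$, $1.0$ and $1.4$ for which single-humped profiles are displayed in Ref. [2].

As is customary for the CGLE [13], we introduce $z=U'/U=p+iq$, which gives

$$p'=\omega-\beta\rho+q^2-p^2,\qquad q'=1-\rho-2pq,\qquad \rho'=2p\rho. \tag{7}$$

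Put $w=\rho'$ and $j=\rho q$. From (7),

$$w'=2\rho(\omega-\beta\rho+|z|^2),\qquad (\rho|z|^2)'=(\omega-\beta\rho)w+2(1-\rho)j,$$

and therefore

$$j'=\rho(1-\rho),\qquad w''=(4\omega-6\beta\rho)w+4(1-\rho)j. \tag{8}$$

Differentiating $z'+z^2=\omega+i-(\beta+i)\rho$ gives $(U^2z')'=-(\beta+i)wU^2$. Hence, on any interval $[y_1,y_2]$ where $w\ge0$,

$$\Big[\rho|z'|\Big]_{y_1}^{y_2}\le\frac b2\Big[\rho^2\Big]_{y_1}^{y_2},\qquad b=\sqrt{1+\beta^2}. \tag{9}$$

We place the minimum of $\rho$ at $y=0$. A single-humped solution is then a nonconstant solution of (7) with

$$z(0)=z(T)=0,\qquad p\ge0\ \text{ on }[0,T].$$

By analyticity, $\rho$ increases strictly from $\rho_0=\rho(0)$ to $\rho_1=\rho(T)$. The solution is called *regular* if $p>0$ on $(0,T)$ and $p'(0)>0>p'(T)$. Below, $C$ denotes positive constants that depend only on $R$.

**Lemma 1.** *For a single-humped solution, $\rho_0<1<\rho_1$, $q>0$ on $(0,T)$, and*

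$$\beta\rho_0\le\omega<\beta. \tag{10}$$

*Let $y_c$ be the point where $\rho=1$. Then $p>0$ on $[y_c,T)$, $p'(T)<0$, $w$ is concave on $[y_c,T]$, and $T-y_c\le T_{\rm cr}$.*

*Proof.* The first two claims follow from $j'=\rho(1-\rho)$ and $j(0)=j(T)=0$. The lower bound in (10) is the condition $p'(0)\ge0$. The upper bound follows by integrating

$$[\rho(\beta q-p)]'=\rho(\beta-\omega-|z|^2)$$

over $[0,T]$. In particular, $p'(T)=\omega-\beta\rho_1<0$.

At an interior zero of $p$ we have $p'=0$ and $0\le p''=2q(1-\rho)$, so $\rho\le1$. If $\rho=1$, that point would be an equilibrium of (7), which is impossible.

Finally, (8) and (10) give $w''+2\beta w<0$ on $(y_c,T)$. This implies concavity and, by Sturm's comparison theorem, the bound on $T-y_c$. ∎

Next we introduce

$$H=\rho(q-\mu p)=j-\tfrac12\mu w,\qquad a=\frac{2\mu(\omega_s-\omega)}{1+\mu^2}.$$

This quantity vanishes identically on the soliton. A combination of this kind was used as a variable in Ref. [5].

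**Lemma 2 (monotonicity formula).** *For any solution of (7), the function*

$$\mathcal L=(H'-a\rho)^2+\mu^2a^2\rho^2+2\mu H\left[(1-\rho-a)H-\mu aw\right] \tag{11}$$

*satisfies*

$$\mathcal L'=-2\mu\,wH^2. \tag{12}$$

*At points where $z=0$, one has $\mathcal L=\mu^2G(\rho)^2$, with*

$$G(\rho)=\rho\left|\omega+i-\tfrac23(\omega_s+i)\rho\right|. \tag{13}$$

*Proof.* Put $c=(1+\mu^2)a=1-\mu^2-2\mu\omega$. Equations (4) and (8) give

$$H''+2\mu(1-\rho)H=cw,\qquad \mu w'=2\rho(1-\rho)-2H'.$$

It follows that

$$\left[H'^2+2\mu(1-\rho)H^2\right]'=2cwH'-2\mu wH^2,$$

$$\left[\rho H'+\mu^2wH+\mu H^2-\tfrac12c\rho^2\right]'=(1+\mu^2)wH'.$$

Subtracting $2a$ times the second identity from the first yields (12).

At $z=0$ we have $H=0$ and $H'=\rho[1-\rho-\mu(\omega-\beta\rho)]$. With $\xi=1-\frac23\rho$, this reads

$$H'/\rho-a=\tfrac12(1+\mu^2)\xi-\mu\omega_sa.$$

Using $1+\omega_s^2=(1+\mu^2)^2/(4\mu^2)$ and $\omega=\omega_s-(1+\mu^2)a/(2\mu)$, we find that both $\mathcal L/\rho^2$ and $\mu^2G^2/\rho^2$ equal

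$$\tfrac14(1+\mu^2)^2(\xi^2+a^2)-(1+\mu^2)\mu\omega_s\xi a.\qquad∎$$

**Lemma 3.** *Every single-humped solution satisfies*

$$\left|\rho_1-\tfrac32\right|+|\omega-\omega_s|\le C\rho_0,\qquad |z|\le C, \tag{14}$$

$$C^{-1}\ln(1/\rho_0)\le T\le C/\rho_0. \tag{15}$$

*Proof.* By Lemma 2 and (10), $G(\rho_1)\le G(\rho_0)\le C\rho_0$. Since $\rho_1>1$, the imaginary and real parts in (13) give the first bound in (14). Then (9) yields

$$|z'|\le C(\rho_0/\rho+\rho). \tag{16}$$

Thus $z^2=\omega+i-(\beta+i)\rho-z'$ is bounded. The lower bound on $T$ follows from $(\ln\rho)'=2p\le C$.

For the upper bound, put $\sigma=\rho_1-1$. By Lemma 1,

$$\max j=\int_{y_c}^T\rho(\rho-1)\,dy\le C\sigma.$$

Fix a small $\delta>0$. Where $\rho\le1-\delta\sigma$, we have $j'\ge\rho_0\delta\sigma$, so this part of $[0,T]$ has length at most $C/(\delta\rho_0)$.

Suppose that the part where $1-\delta\sigma\le\rho\le1$ contains $[y_c-1,y_c]$. On this unit interval $\int w\,dy\le\delta\sigma$, and (8) gives $\int|w''|\,dy\le C\delta\sigma$. Hence $w(y_c)+|w'(y_c)|\le C\delta\sigma$. By concavity,

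$$\sigma=\int_{y_c}^Tw\,dy\le C\delta\sigma,$$

which is false for small $\delta$. Therefore $T\le T_{\rm cr}+1+C/(\delta\rho_0)$. ∎

## 3. THE SINGLE-HUMPED BRANCH AT ARBITRARY OVERCRITICALITY

A new hump can be born on a branch only through a solution that is not regular. We first exclude such solutions.

**Lemma 4.** *If $R\le\sqrt2$, every single-humped solution is regular.*

*Proof.* Otherwise, by Lemma 1, there is a point $y_d\in[0,T)$ where $p=p'=0$ and $\rho=\rho_d<1$. The first equation in (7) then gives $\omega\le\beta\rho_d$. Define

$$\ell=\rho_1-\rho_d,\qquad \theta=\frac{\rho_1-1}{\ell}\in(0,1),\qquad \chi=\frac{\rho_d}{\ell}.$$

We will show that $\chi>2\theta^3$ and that $\chi\le R^2\theta^3$, which is a contradiction.

*Step 1: $\chi>2\theta^3$.* We have

$$|z'(y_d)|=1-\rho_d=(1-\theta)\ell,\qquad |z'(T)|\ge\ell S,\qquad S=\sqrt{\beta^2+\theta^2}.$$

Applying (9) on $[y_d,T]$ gives $(\chi+1)S\le\chi(1-\theta)+b(\chi+\frac12)$, that is,

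$$\chi\ge\frac{S-b/2}{1-\theta+b-S}. \tag{17}$$

For $\beta^2\ge\frac12$, the numerator is positive and increases with $\beta$, while the denominator is positive and decreases. It is therefore enough to bound the right-hand side at $\beta^2=\frac12$, where $b<1.225$.

If $\theta\le0.3$, the bound $S>0.707$ shows that it exceeds $0.0945/1.518>0.054\ge2\theta^3$.

If $\theta\ge0.3$, we use $S\ge0.53+0.66\,\theta$. This follows from the Cauchy-Schwarz inequality, since $2(0.53)^2+(0.66)^2<1$. The right-hand side of (17) is then at least $(0.66\,\theta-0.0825)/(1.695-1.66\,\theta)$. This exceeds $2\theta^3$, because of the exact identity

$$\begin{aligned}&0.66\,\theta-0.0825-2\theta^3(1.695-1.66\,\theta)\\&\quad=(\theta-0.65)^2(3.32\,\theta^2+0.926\,\theta-0.1989)+0.010195\,\theta+0.00153525,\end{aligned}$$

whose right-hand side is positive for $\theta\ge0.3$.

*Step 2: $\chi\le R^2\theta^3$.* We use $\rho$ as the independent variable, denoting its values by $s$. Put $Y=\rho p^2$ and $m=q/p$. The function $m$ is positive and continuous on $[1,\rho_1]$, with

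$$m(\rho_1)=\frac{q'(T)}{p'(T)}=\frac{\rho_1-1}{\beta\rho_1-\omega}\le R\theta.$$

From (7), $dY/d\rho=q^2+\omega-\beta\rho$ and $d(j^2)/d\rho=m\rho(1-\rho)$. Both $Y$ and $j$ vanish at $\rho_1$. Hence, for $1\le s_0\le\rho_1$,

$$j^2(s_0)=\int_{s_0}^{\rho_1}m\,s(s-1)\,ds. \tag{18}$$

Inserting $q^2=j^2/s^2$ in the equation for $Y$, changing the order of integration, and using $\omega\le\beta\rho_d$, we obtain

$$s_0Y(s_0)\ge\beta s_0\int_{s_0}^{\rho_1}(s-\rho_d)\,ds-\int_{s_0}^{\rho_1}m\,(s-1)(s-s_0)\,ds. \tag{19}$$

The same calculation can be continued down to $\rho_d$, using $j^2(s)\le j^2(1)$ for $s\le1$. Since $Y(\rho_d)=0$, it yields

$$\tfrac12\beta\rho_d\ell^2\le\int_1^{\rho_1}m\,(s-1)(s-\rho_d)\,ds. \tag{20}$$

Suppose that $\chi>R^2\theta^3$. Choose $\gamma>1$ such that $\gamma R\le2$ and $\chi>\gamma^2R^2\theta^3$, and set $B=\gamma R\theta\ell$. We claim that

$$m(s)(s-\rho_d)<B\qquad\text{on }[1,\rho_1]. \tag{21}$$

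This holds at $s=\rho_1$. If it fails somewhere, let $s_0$ be the largest point of equality, and put $\tau=(\rho_1-s_0)/\ell\in(0,\theta]$. Then

$$s_0=\ell(\chi+1-\tau),\qquad m(s_0)=\frac{B}{\ell(1-\tau)}.$$

Since $(s-1)/(s-\rho_d)\le\theta$, we have $m(s)(s-1)\le B\theta$ on $[s_0,\rho_1]$. Equations (18) and (19) now give

$$j^2(s_0)\le B\theta\ell^2\tau\left(\chi+1-\tfrac\tau2\right),$$

$$s_0Y(s_0)\ge\ell^2\tau\left[\beta\ell(\chi+1-\tau)\left(1-\tfrac\tau2\right)-\tfrac12B\theta\tau\right].$$

Substituting these bounds into the identity $j^2=m^2\rho Y$, we find

$$\gamma(\chi+1-\tau)\left(1-\tfrac\tau2\right)-\tfrac12\gamma^2R^2\theta^2\tau\le(1-\tau)^2\left(\chi+1-\tfrac\tau2\right).$$

Replacing the first factor $\gamma$ by 1 and dividing by $\tau/2$ reduces this to

$$\chi(3-2\tau)+(1-\tau)(2-\tau)-\gamma^2R^2\theta^2\le0. \tag{22}$$

The left-hand side of (22) decreases with $\tau$. At $\tau=\theta$, by the choice of $\gamma$, it exceeds

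$$(1-\theta)\left[2-\theta+\gamma^2R^2\theta^2(2\theta-1)\right].$$

This expression is positive, because $\theta^2(2\theta-1)\ge-1/27$ and $\gamma^2R^2\le4$. Thus (22) is impossible, and (21) holds.

Inserting (21) into (20) gives $\beta\rho_d\ell^2\le B\theta^2\ell^2$, that is, $\chi\le\gamma R^2\theta^3$. This contradicts the choice of $\gamma$ and completes Step 2. ∎

We now construct the branch, for the moment at arbitrary $R$. To remove the CW solution from the problem, put

$$\rho_0=1-\eta,\qquad \omega=\beta(1-\eta\lambda),\qquad z=\eta Z,\qquad \rho=1+\eta r.$$

The initial-value problem for (7) becomes

$$Z'=-\beta\lambda-(\beta+i)r-\eta Z^2,\qquad r'=2(1+\eta r)\operatorname{Re}Z,\qquad Z(0)=0,\quad r(0)=-1. \tag{23}$$

The map $\Psi(\eta,\lambda,T)=Z(T)\in\mathbb R^2$ is analytic on the open set $\mathcal O$ of parameters with $\eta<1$, $T>0$ for which the solution exists on $[0,T]$. Let $\mathcal Z$ be its zero set in $\eta\ge0$. Let $\mathcal M$ be the closed subset of $\mathcal Z$ on which $\operatorname{Re}Z\ge0$ throughout $[0,T]$. The points of $\mathcal M$ with $\eta>0$ are exactly the single-humped solutions.

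At $\eta=0$ the problem is linear, and its solution is

$$Z=\tfrac12k(1-\lambda)\sin ky+i\left[\lambda y+(1-\lambda)k^{-1}\sin ky\right],\qquad k=\sqrt{2\beta}. \tag{24}$$

The zeros of $\Psi$ at $\eta=0$ are therefore $\lambda=0$, $T=nT_{\rm cr}$, $n=1,2,\dots$. Only the first of them, $X_0=(0,0,T_{\rm cr})$, belongs to $\mathcal M$. At this point

$$\partial_T\Psi=-\tfrac12k^2-i,\qquad \partial_\lambda\Psi=iT_{\rm cr},$$

so $\partial\Psi/\partial(\lambda,T)$ is invertible. Near $X_0$, the set $\mathcal Z$ is thus an analytic arc. This is the solution expanded in Ref. [2].

Let $\mathcal K$ be the connected component of $\mathcal Z$ containing $X_0$. We need three facts.

**(i)** *Either $\mathcal K$ is not compact, or it contains another point with $\eta=0$.*

This is the Leray-Schauder alternative [14, 15] for continuation from a nondegenerate zero. Otherwise, $\mathcal K$ would have a relatively compact neighborhood in $\mathcal O\cap\{\eta\ge0\}$ with no zeros on its relative boundary, and with $X_0$ as its only zero at $\eta=0$. The Brouwer degree on the sections $\eta={\rm const}$ would then be $\pm1$ at $\eta=0$ and zero for $\eta$ close to 1, contrary to homotopy invariance.

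**(ii)** *For each $\epsilon>0$, the set $\mathcal M\cap\{\rho_0\ge\epsilon\}$ is compact.*

On this set $0\le\lambda\le1$ by (10), and $T$ is bounded above by (15). It is bounded away from zero because $\operatorname{Im}Z'(0)=1$, while $Z''$ is uniformly bounded near $y=0$. A limit point with $\eta>0$ belongs to $\mathcal O$ by (14), and one with $\eta=0$ does so because (23) is then linear.

**(iii)** *The point $X_0$ and all regular solutions are interior points of $\mathcal M$ relative to $\mathcal Z$.*

At these points $\operatorname{Re}Z$ is positive on $(0,T)$ and has simple zeros at both ends. These properties persist for nearby zeros of $\Psi$.

*Proof of Theorem 1.* By Lemma 4 and (iii), $\mathcal M$ is both open and closed in $\mathcal Z$, so $\mathcal K\subset\mathcal M$. Hence $X_0$ is the only point of $\mathcal K$ with $\eta=0$, and $\mathcal K$ is not compact by (i). By (ii), $\inf_{\mathcal K}\rho_0=0$, so $T$ is unbounded on $\mathcal K$ by (15). Since $\mathcal K$ is connected and contains $X_0$, the half-period takes every value $T>T_{\rm cr}$ on it. ∎

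The same branch solves the CGLE with diffusion,

$$A_t=A+(1+ic_1)A_{xx}-(1+ic_2)|A|^2A, \tag{25}$$

in the Benjamin-Feir unstable region $1+c_1c_2<0$.

**Corollary.** *If $1+c_1c_2<0$ and $|c_1-c_2|\le\sqrt2\,|1+c_1c_2|$, Eq. (25) has a single-humped stationary solution of every period*

$$L>2\pi\sqrt{\frac{1+c_1^2}{2|1+c_1c_2|}}. \tag{26}$$

*Proof.* By complex conjugation we may assume $c_1>0>c_2$. Put $\beta=-(1+c_1c_2)/(c_1-c_2)\ge1/\sqrt2$. By (10), on $\mathcal K$ we have

$$c_1-\omega\ge c_1-\beta=\frac{1+c_1^2}{c_1-c_2}>0.$$

Substitution shows that

$$A=\sqrt{\frac{c_1-\beta}{c_1-\omega}}\;U\!\left(\frac{x}{\sqrt{c_1-\omega}}\right)\exp\left(i\,\frac{1+c_1\omega}{c_1-\omega}\,t\right)$$

solves (25) whenever $U$ solves (3). Its period $2T\sqrt{c_1-\omega}$ is continuous and unbounded on $\mathcal K$, and at $X_0$ it equals the right-hand side of (26). ∎

The bound (26) is the instability threshold of the uniform oscillation. The corollary covers, for instance, the values $c_1=10$, $c_2=-5$, for which the approach to pulses was observed in Ref. [6].

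## 4. SOLUTIONS IN LONG RINGS

In this section we prove Theorem 2. Let $\kappa=\sqrt{\omega+i}=\kappa_1+i\kappa_2$, with $\kappa_1,\kappa_2>0$. At $\omega=\omega_s$ it takes the value $\kappa_s=(1+i\mu)/\sqrt{2\mu}$.

*Proof of (b).* For $R>3$ we have $\omega_s<0$, while $\omega>0$ by (10). Then (14) gives $\rho_0\ge|\omega_s|/C$, and (15) bounds $T$. ∎

*Proof of (c).* By (15), $\rho_0\to0$. By (14), $\rho_1\to3/2$ and $\omega\to\omega_s$. Continuous dependence on the data at the maximum gives locally uniform convergence to $U_s$. The convergence is uniform on the whole period, because $|U|$ decreases away from the maximum.

Both $z$ and $\kappa$ lie in the closed first quadrant, so $|z+\kappa|\ge|\kappa|\ge1$. From $z^2-\kappa^2=-z'-(\beta+i)\rho$, together with (14) and (16), we obtain

$$\left|p-(2\mu)^{-1/2}\right|\le C(\rho_0/\rho+\rho).$$

For a large fixed $N$, the interval on which $N\rho_0\le\rho\le1/N$ therefore has length

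$$\int_{N\rho_0}^{1/N}\frac{d\rho}{2p\rho}=\sqrt{\mu/2}\,\ln(1/\rho_0)+O(1).$$

The interval where $\rho\ge1/N$ has bounded length, by the convergence to $U_s$. So does the interval where $\rho\le N\rho_0$, since $U(y)/U(0)$ converges locally uniformly to the unbounded function $\cosh\kappa_sy$. This proves the first relation in (6), and the second follows from (14). ∎

*Proof of (a).* Now $\omega_s>0$. We solve (7) with $z(0)=0$ and small $\rho(0)=\rho_0$, taking $|\omega-\omega_s|\le\delta<\omega_s$.

For $\rho_0=0$ the solution is $z=\kappa\tanh\kappa y$. It has $p'(0)=\omega>0$, and

$$p=\frac{\kappa_1\sinh2\kappa_1y-\kappa_2\sin2\kappa_2y}{\cosh2\kappa_1y+\cos2\kappa_2y}>0\qquad(y>0),$$

because $\kappa_1^2-\kappa_2^2=\omega>0$. It converges to the hyperbolic equilibrium $(z,\rho)=(\kappa,0)$, whose eigenvalues are $-2\kappa$, $-2\bar\kappa$ and $2\kappa_1$.

At $\omega=\omega_s$, the branch of the one-dimensional unstable manifold in $\rho>0$ is the soliton (5). Along it, $p$ stays positive until it crosses zero transversally at $\rho=3/2$. Fix $\delta$ so small that the transversal first crossing persists for $|\omega-\omega_s|\le\delta$.

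An orbit with small $\rho_0>0$ follows $\kappa\tanh\kappa y$ into a neighborhood of the equilibrium, where $p>0$, and leaves it along the unstable manifold. Consequently, there is $\epsilon>0$ such that, for $0<\rho_0\le\epsilon$, the function $p$ is positive up to a first simple zero $T(\rho_0,\omega)$. This zero depends continuously on both arguments, and tends to infinity uniformly in $\omega$ as $\rho_0\to0$.

It remains to arrange that $q(T)=0$. Take $\omega=\omega_s\pm\delta$. At any zero of $H$ in $(0,T]$, Lemma 2 gives

$$\mu^2a^2\rho^2\le\mathcal L\le\mathcal L(0)\le C\rho_0^2.$$

Thus $H$ can vanish only where $\rho\le C_1\rho_0$, with $C_1$ independent of $\rho_0$.

Fix $y_1$ so large that $|\cosh\kappa y_1|^2>2C_1$ and that, for $z=\kappa\tanh\kappa y_1$, the quantity $q-\mu p$ has the sign of $\kappa_2-\mu\kappa_1$. After decreasing $\epsilon$, the actual solution has $\rho(y_1)>C_1\rho_0$, and $H(y_1)$ has this same sign. Then $H$ has no zeros on $[y_1,T]$. Since $H(T)=\rho(T)q(T)$, it follows that $q(T)$ has the sign of $\kappa_2-\mu\kappa_1$.

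The ratio $\kappa_2/\kappa_1=\tan[\frac12\arg(\omega+i)]$ decreases strictly with $\omega$ and equals $\mu$ at $\omega_s$. Hence $q(T)$ has opposite signs at $\omega_s-\delta$ and $\omega_s+\delta$.

Given any $T_0>\max_\omega T(\epsilon,\omega)$, choose $\epsilon'<\epsilon$ with $\min_\omega T(\epsilon',\omega)>T_0$. On the rectangle $[\epsilon',\epsilon]\times[\omega_s-\delta,\omega_s+\delta]$, the function $T-T_0$ has opposite signs on one pair of opposite sides, and $q(T)$ has opposite signs on the other pair. By the Poincaré-Miranda theorem they have a common zero. This is a single-humped solution with half-period $T_0$. ∎

## 5. MULTI-HUMPED STATIONARY SOLUTIONS

Repeating a solution of period $L/n$ gives a state with $n$ equal humps. By Theorem 1, for $R\le\sqrt2$ such a state exists whenever $L>nL_{\rm cr}$. A ring of length $L>L_{\rm cr}$ then supports at least $\lceil L/L_{\rm cr}\rceil-1$ nonuniform stationary states with different numbers of humps.

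Humps of unequal heights arise on the primary branch itself.

*Proof of Theorem 3.* For $R>3$, the proof of Theorem 2(b) shows that $\rho_0$ is bounded away from zero on $\mathcal M$. By (ii), $\mathcal M$ is compact. Its only point with $\eta=0$ is $X_0$, so (i) implies that $\mathcal K$ is not contained in $\mathcal M$.

Since $\mathcal K$ is connected, some point $X\in\mathcal K\cap\mathcal M$ is a limit of points of $\mathcal K\setminus\mathcal M$. By (iii), $X\ne X_0$, so $X$ is a single-humped solution. Lemma 1 provides a point $y_2<y_c$ such that

$$\rho<1\ \text{ on }[0,y_2],\qquad p>0\ \text{ on }[y_2,T),\qquad p'(T)<0,\qquad \rho(T)>1.$$

These properties persist for all points of $\mathcal Z$ near $X$. If such a point is not in $\mathcal M$, then $p<0$ somewhere in $(0,y_2)$. The even function $\rho$ therefore has a local maximum in $[0,y_2)$, with height less than 1. It also has a maximum at $T$, with height greater than 1. ∎

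In the simulations of Ref. [2], the regions of single- and double-humped patterns merge for $R>2.6$. Theorem 3 shows that, at least for $R>3$, a passage from one hump to unequal humps necessarily occurs along the connected branch born at $L_{\rm cr}$.

## 6. CONCLUSIONS

We have extended the single-humped stationary solution of the diffusionless CGLE from a neighborhood of its threshold to all lengths $L>\pi\sqrt R$, for $R\le\sqrt2$. The branch connects the CW state to the chirped soliton, and its frequency and peak power approach the soliton values exponentially in $L$. The same construction gives modulated amplitude waves of every supercritical period in an explicit region of coefficients of the CGLE with diffusion. For long rings, $R=3$ is the exact border of existence of single-humped solutions. Beyond it, the primary branch must develop additional humps.

The results concern existence and shape. We have not proved uniqueness or stability, and the simulations in Ref. [2] indicate that the single-humped state is stable only in a strip above the threshold. The constant $\sqrt2$ comes from the estimates in Lemma 4 and is not claimed to be optimal, although Theorem 2 shows that it cannot be replaced by a number larger than 3. Intermediate lengths for $\sqrt2<R<3$, and the borderline case $R=3$, remain open.
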